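# Multi-soliton solutions and a sharp collision law for line bright solitons in a 2D Bose–Einstein condensate with higher-order interactions and gain/loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study parallel line solitons of the two-dimensional modified Gross–Pitaevskii equation with three-body and higher-order interactions, a harmonic trap and gain/loss. For suitably modulated interactions they obey $iu_t+u_{xx}+2|u|^2u+\gamma|u|^4u+\kappa(|u|^2)_{xx}u=0$. We construct $N$-soliton solutions for all $N$, all $\gamma$, all $\kappa\ge0$ and arbitrary distinct velocities. For small $\gamma,\kappa$ we prove that the inelasticity of a collision has exact order $|\gamma-\frac32\kappa|+\kappa^2$. This holds for any two solitons with distinct velocities, and for almost every choice of $N$ solitons. Thus the higher-order interaction can cancel the inelasticity caused by the three-body term at first order, but not at second order. An explicit deformation of Hirota's formula describes the collision to the same accuracy.

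## 1. Introduction

The Gross–Pitaevskii (GP) description of a condensate acquires two corrections at high density or near a zero of the scattering length. One is a three-body term. The other is a higher-order (HO) term containing the Laplacian of the density [2], which makes the equation quasilinear.

Nkenfack, Lekeufack, Sabari, Yamapi and Kofane [1] added a trap and gain/loss and applied Hirota's method in two dimensions, following [3]. They proposed one- and two-soliton formulas and reported elastic collisions controlled by the HO coefficient. As Section 4 shows, their one-soliton formula does not in general solve the equation. The existence and elasticity of multi-solitons therefore need a different treatment.

The true single solitons and their stability are known [4–6]. Multi-solitons have been constructed for semilinear Schrödinger equations [7], for water waves [8] and for capillary fluids away from vacuum [9]. Radiation caused by a quintic term has been computed by formal perturbation theory [10,11]. Rigorous collision results for semilinear Schrödinger equations treat fast solitons [12], a large and a small soliton [13], or two slow equal solitons [14]. Inelasticity has also been proved for the quartic KdV equation [15]. We have found no construction of bright multi-solitons, and no rigorous collision estimate, in the presence of the HO term.

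This paper supplies both. Theorem 1 constructs the multi-solitons without any smallness assumption. Theorem 2 gives matching upper and lower bounds for their inelasticity when the corrections are weak.

We use the hard-rod change of coordinates of [16–18]; related transformations of capillary fluids appear in [19]. That such deformations yield perturbations that are integrable at first order is also known [20]. The new points are the application to the modified GP equation, the error bounds, and the proof that both surviving orders are nonzero.

Section 2 reduces the model and Section 3 gives the bilinear form and its deformation. Sections 4 and 5 treat one and several solitons. Section 6 studies collisions, and Section 7 concludes.

## 2. The modified GP equation and its line reduction

The model of [1] is

$$i\phi_\tau=\Big[-\tfrac12\Delta+\tfrac12K(\tau)|\mathbf r|^2+iM(\tau)+G_0|\phi|^2+\chi_0|\phi|^4+N_0\Delta|\phi|^2\Big]\phi,\qquad \mathbf r\in\mathbb R^2. \tag{1}$$

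The trap $K$ and the gain/loss rate $M$ are arbitrary. Let $\ell,m>0$ solve $\ddot\ell+K\ell=0$ and $\dot m=Mm$, and take

$$G_0=-m^{-2},\qquad \chi_0=-\tfrac\gamma2\ell^2m^{-4},\qquad N_0=-\tfrac\kappa2\ell^2m^{-2}. \tag{2}$$

For a unit vector $\mathbf n$, the lens transformation

$$\phi=\frac m\ell\,e^{i\dot\ell|\mathbf r|^2/(2\ell)}u(x,t),\qquad x=\frac{\mathbf n\cdot\mathbf r}{\ell},\qquad \frac{dt}{d\tau}=\frac1{2\ell^2} \tag{3}$$

turns (1) into

$$iu_t+u_{xx}+2\rho u+\gamma\rho^2u+\kappa\rho_{xx}u=0,\qquad\rho=|u|^2. \tag{4}$$

The attractive case considered in [1] is $\gamma,\kappa>0$. The relation $\gamma=\frac32\kappa$ is equivalent to $2\chi_0+3G_0N_0=0$.

We need a slightly larger class of equations. Write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and let $\|\cdot\|_m$ be the $H^m(\mathbb R)$ norm. Consider

$$u_t=-iE'(u),\qquad E(u)=\frac12\int\Big(|u_x|^2+\tfrac12k(\rho)\rho_x^2-F(\rho)\Big)dx. \tag{5}$$

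Here $k,F$ are smooth on $[0,\rho_*]$, $F=O(\rho^2)$ and $1+2\rho k>0$. All densities stay below $\rho_*$. Equation (4) has $k=\kappa$ and $F=\rho^2+\gamma\rho^3/3$. The cubic equation has $k=0$, $F=\rho^2$, and we denote its energy by $E_0$.

The functional $E$ is smooth on $H^1$. The coefficient of $u_{xx}$ in (5) is a real $2\times2$ matrix with eigenvalues $1$ and $1+2\rho k$. Consequently

$$\langle E''(u)z,z\rangle\ge c\|z\|_1^2-C\|z\|_0^2,\qquad u_{xx}=\Xi(u,u_x,u_t), \tag{6}$$

where $c,C$ depend on $\|u\|_1$ and $\Xi$ is smooth.

Let $L$ be $E''(u(t))$, or an average of such operators. If $z_t=-iLz+f$, then

$$\frac d{dt}\langle Lz,z\rangle=\langle\dot Lz,z\rangle+2\langle Lz,f\rangle,\qquad\Big|\frac d{dt}\|z\|_0^2\Big|\le C\|z\|_1^2+2\|f\|_0\|z\|_0. \tag{7}$$

For $z,f\in L^\infty H^1$ this follows by mollification in $t$.

**Lemma 1.** *Data $u_0\in H^3$ generate a unique solution of (5) in $C(H^3)\cap C^1(H^1)$. Its lifespan is bounded below in terms of $\|u_0\|_3$ and $\rho_*-\sup|u_0|^2$.*

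*Proof.* We differentiate in time, as in [21]. Solve $u_t=-i\Pi E'(u)$, where $\Pi$ is a sharp frequency cutoff. Then $z=u_t$ satisfies (7) with $f=0$ and $\langle\dot Lz,z\rangle=E'''(u)[z,z,z]$. By (6), $\|u_t\|_1$ is bounded for a time independent of the cutoff. The identity $\langle E''(u)u_x,u_x\rangle=\langle iz_x,u_x\rangle$ bounds $\|u\|_2$.

Local compactness gives a solution, and (6) places it in $L^\infty H^3$. Applying (7) to differences gives uniqueness. Applying it to $u_t$ upgrades weak continuity to strong continuity. ∎

## 3. Bilinear form and its hard-rod deformation

### 3.1 The cubic equation

Let $p_j=\beta_j+iv_j/2$ with $\beta_j>0$ and $v_1<\dots<v_N$. Put $\eta_j=p_jx+ip_j^2t+\eta_j^0$ and $\eta_I=\sum_{j\in I}\eta_j$. Hirota's solution [22] of the cubic equation is $q=g/f$, with $|q|^2=\partial_x^2\log f$, where

$$f=\sum_{|I|=|J|}D_{IJ}e^{\eta_I+\bar\eta_J},\qquad g=\sum_{|I|=|J|+1}D_{IJ}e^{\eta_I+\bar\eta_J}, \tag{8}$$

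$$D_{IJ}=\frac{\prod_{j<l\in I}(p_j-p_l)^2\prod_{j<l\in J}(\bar p_j-\bar p_l)^2}{\prod_{j\in I,\,l\in J}(p_j+\bar p_l)^2}.$$

Let $\mathsf C_{jl}=(p_j+\bar p_l)^{-1}$, a positive definite matrix, and let $\Lambda=\operatorname{diag}(e^{\eta_j})$. The Cauchy and Cauchy–Binet formulas give

$$f=\det(1+\Lambda\mathsf C\bar\Lambda\bar{\mathsf C})\ge c\prod_j(1+|e^{\eta_j}|^2).$$

For $N\ge2$, the lines $x=v_jt$ cut the plane into $2N$ cones. In each cone choose the signs so that the variables $\zeta_j=e^{\pm\eta_j}$ are bounded. After division by the dominant monomial, $f$ and $g$ are polynomials in $\zeta,\bar\zeta$, and $f\ge c$. Hence $q$ and its derivatives are smooth functions of $\zeta\in\mathbb C^N$.

### 3.2 The deformation

For a function $w(X)$, put $r=|w|^2$ and $\mathsf j=\operatorname{Im}(\bar ww_X)$. For $|a|\sup r<1$ define

$$(\mathcal T_aw)(x)=\frac{w(X)}{\sqrt{1+ar}}\exp\Big(ia\int_{-\infty}^X\mathsf j\Big),\qquad x=X+a\int_{-\infty}^Xr. \tag{9}$$

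The inverse of $\mathcal T_a$ is $\mathcal T_{-a}$. The new density satisfies $\rho=r/(1+ar)$ and $\rho_x=r_X/(1+ar)^3$. Associate with (5) the function

$$e(r,r_X)=\Big(\frac1{4r}+\frac k2\Big)r_X^2-F.$$

**Lemma 2.** *If $w$ solves (5), then $\mathcal T_aw$ solves the equation of the same class with $\hat e(\rho,\rho_x)=e(r,r_X)/(1+ar)$. For $m=1,3$ and small $a$,*

$$\|\mathcal T_aw-\mathcal T_a\tilde w\|_m\le C\|w-\tilde w\|_m$$

*when $w$ is bounded in $H^m$ and $\tilde w$ is bounded in $H^{m+1}$.*

*Proof.* Where $w=\sqrt r\,e^{i\Theta}\ne0$, equation (5) reads

$$r_t+2\mathsf j_X=0,\qquad\Theta_t+\Theta_X^2+\mu=0,\qquad\mu=e_r-(e_{r_X})_X.$$

Also $\mathsf j_t+(2r\Theta_X^2+\varpi)_X=0$, with $\varpi=r\mu-e+r_Xe_{r_X}$. This flux is a smooth function of $w,w_X,w_{XX}$, so the conservation law holds everywhere.

It follows that $dx=(1+ar)dX-2a\mathsf j\,dt$. The new phase satisfies $\hat\Theta_x=\Theta_X$, and at fixed $x$,

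$$\hat\Theta_t=-\Theta_X^2-\mu-a(2r\Theta_X^2+\varpi)+2a\mathsf j\Theta_X=-\hat\Theta_x^2-\mu-a\varpi.$$

The chain rule gives

$$\hat e_\rho=(1+ar)e_r-ae+3ar_Xe_{r_X},\qquad(\hat e_{\rho_x})_x=(1+ar)(e_{r_X})_X+2ar_Xe_{r_X}.$$

Hence $\hat\mu=\mu+a\varpi$, which proves the phase equation. The continuity equation holds because $\rho\,dx-2\rho\hat\Theta_x\,dt=r\,dX-2\mathsf j\,dt$ is closed.

The residual of the new equation is continuous. It vanishes where $w\ne0$ and on the interior of the zero set of $w$, hence everywhere.

For the estimate, the two coordinate changes and the two phase integrals differ in $L^\infty$ by $O(\|w-\tilde w\|_1)$. Differentiate (9) $m$ times and use the extra derivative of $\tilde w$ to compare the compositions. ∎

Applied to (8), the lemma gives the explicit function

$$\mathcal T_aq=\frac gf\,\frac{\exp(-\frac{ia}2\partial_t\log f)}{\sqrt{1+a\,\partial_X^2\log f}},\qquad x=X+a\,\partial_X\log f, \tag{10}$$

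where $f,g$ are evaluated at $(X,t)$. It solves (5) exactly for

$$k=\frac{(1-a\rho)^{-4}-1}{2\rho},\qquad F=\frac{\rho^2}{1-a\rho}.$$

To first order in $a$, this is (4) with $\kappa=2a$ and $\gamma=3a$.

We therefore set

$$a=\frac\kappa2,\qquad\delta=\frac\gamma3-a,\qquad\varepsilon=\Big|\gamma-\frac32\kappa\Big|+\kappa^2\asymp|\delta|+a^2.$$

If $u$ solves (4), then $w=\mathcal T_{-a}u$ solves (5) with

$$1+2rk=\frac{1+5ar}{(1+ar)^5},\qquad F=\frac{r^2}{1+ar}+\frac{\gamma r^3}{3(1+ar)^2}.$$

Expanding, its energy is $E=E_0+P$, where

$$P=-\tfrac12(\delta P_1+a^2P_2)+O(|a|\varepsilon),\qquad P_1=\int r^3,\qquad P_2=\int\big(\tfrac52rr_X^2-r^4\big). \tag{11}$$

The remainder refers to $k$ and $F$, in every $C^m$ norm.

## 4. One-soliton solution

The density proposed in [1] has the form $A\operatorname{sech}^2\beta x$ with $\beta$ free. Substitution into (4) gives two conditions:

$$A(1+2\kappa\beta^2)=\beta^2,\qquad\gamma A=6\kappa\beta^2.$$

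Unless $\gamma=\kappa=0$, at most one $\beta>0$ satisfies both.

The true standing waves $e^{i\beta^2t}Q(x)$ of (5) are given by the quadrature [4–6]

$$(1+2\rho k)\frac{\rho_x^2}{4\rho}=\beta^2\rho-F(\rho),\qquad\rho=Q^2.$$

Call $\beta>0$ *admissible* if the right side has a simple first positive zero $A<\rho_*$ and $\partial_\beta\int Q^2>0$. Then $Q$ is positive, even, exponentially decaying and smooth in the parameters.

For (4) we have $\beta^2=A+\gamma A^2/3$ and

$$\int Q^2=\int_0^1\left[\frac{A(1+2\kappa Ay)}{(1-y)\big(1+\gamma A(1+y)/3\big)}\right]^{1/2}dy.$$

For $\kappa\ge0$ the integrand increases with $A$. So every $\beta$ is admissible if $\gamma\ge0$, and every $\beta$ with $\beta^2<3/(4|\gamma|)$ is admissible if $\gamma<0$. The formula also shows how the HO term controls the amplitude: at fixed $\int Q^2$, the peak density $A$ strictly decreases with $\kappa$. By continuity, any compact set of $\beta$ is admissible when $E$ is close to $E_0$.

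On real and imaginary parts, $E''(Q)+\beta^2$ acts as two Sturm–Liouville operators $L_\pm$, with

$$L_-Q=0,\qquad L_-(xQ)=-2Q',\qquad L_+Q'=0,\qquad L_+\partial_\beta Q=-2\beta Q. \tag{12}$$

By oscillation theory, $L_-\ge0$, $L_+$ has one negative eigenvalue, and both kernels are simple. Admissibility gives $\langle L_+^{-1}Q,Q\rangle<0$. By Weinstein's argument [23], $L_+$ is therefore $H^1$-coercive on $\{Q,xQ\}^\perp$, and $L_-$ is $H^1$-coercive on $\{\partial_\beta Q\}^\perp$.

## 5. Multi-soliton solutions

*Data* are tuples $\mathbf d=(\beta_j,v_j,x_j,\vartheta_j)_{j\le N}$ with admissible $\beta_j$, increasing $v_j$ and $\vartheta_j\in\mathbb R/2\pi\mathbb Z$. Set

$$R=\sum_jR_j,\qquad R_j=Q_{\beta_j}(y_j)e^{i\Theta_j},$$

$$y_j=x-v_jt-x_j,\qquad\Theta_j=\tfrac12v_jx+(\beta_j^2-\tfrac14v_j^2)t+\vartheta_j.$$

An *outgoing $N$-soliton* is a solution on a half-line $t\ge T$ with $\|u-R\|_3\le Ce^{-ct}$ for some $c>0$. An *incoming* one is defined in the same way as $t\to-\infty$.

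**Theorem 1.** *For all data $\mathbf d$, equation (5) has a unique outgoing $N$-soliton $u^+_{\mathbf d}$ and a unique incoming $N$-soliton $u^-_{\mathbf d}$. In particular this holds for (4) with any $\gamma\in\mathbb R$ and any $\kappa\ge0$. Through (3), these give exact solutions of (1)–(2) made of $N$ parallel line solitons.*

By the symmetry $u\mapsto\bar u(x,-t)$, it suffices to treat $t\to+\infty$. We use the localized energy of Martel and Merle [7]. To avoid the loss of derivatives caused by the HO term, we also estimate a derivative of $u$ that vanishes on each soliton. All constants are uniform on compact sets of data and of coefficients.

### 5.1 A linear estimate

Choose smooth functions $v$ and $b>0$ of $x/t$. They are constant near $\pm\infty$, and equal to $v_j$ and $\beta_j^2$ near $x/t=v_j$. Put

$$\Omega=b+\tfrac14v^2,\qquad\mathcal G=i\Omega-v\partial_x-\tfrac12v_x,\qquad B=-i\mathcal G,\qquad\Gamma=\partial_t-\mathcal G.$$

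The operator $\mathcal G$ is antisymmetric. For some $\theta>0$,

$$\|\Gamma R\|_1+\|R_t+iE'(R)\|_1\le Ce^{-2\theta t}. \tag{13}$$

We may also assume that $R$ and its derivatives are $O(e^{-2\theta t})$ where $v$ or $b$ varies.

Define $D(u)=\langle E'(u),\mathcal Gu\rangle$. It vanishes when $v,\Omega$ are constant, by phase and translation invariance. After integration by parts, each term of $D$ therefore contains a factor $v_x$, $v_{xx}$ or $\Omega_x$, all of which are $O(1/t)$. Each term is otherwise smooth in $u$ and at most quadratic in $u_x$. Differentiation gives

$$D'(u)=E''(u)\mathcal Gu-\mathcal GE'(u),\qquad\langle D''(u)z,z\rangle=E'''(u)[\mathcal Gu,z,z]+2\langle E''(u)z,\mathcal Gz\rangle. \tag{14}$$

**Lemma 3.** *For each $\omega>0$ there are $\delta_0,T,C$ with the following property. Let $u^0,u^1\in C(H^3)\cap C^1(H^1)$ each satisfy $\|u-R\|_1+\|\Gamma u\|_1\le\delta_0$ on $[t,t_1]\subset[T,\infty)$. Let $L$ be the average of $E''$ over the segment from $u^0$ to $u^1$. If $z_t=-iLz+f$, then*

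$$\|z(t)\|_1\le Ce^{\omega(t_1-t)}\|z(t_1)\|_1+C\int_t^{t_1}e^{\omega(t'-t)}\|f(t')\|_1\,dt'.$$

*Proof.* Let $\mathcal Q=\langle(L+B)z,z\rangle$. By (7) and (14), $\dot{\mathcal Q}$ is the average over the segment of

$$E'''(u)[\Gamma u,z,z]+\langle(D''(u)+\dot B)z,z\rangle+2\langle(L+B)z,f\rangle.$$

The differentiation of $\langle Bz,z\rangle$ is justified by mollification in $x$ and Friedrichs' commutator lemma. Thus

$$|\dot{\mathcal Q}|\le C(\delta_0+T^{-1})\|z\|_1^2+C\|z\|_1\|f\|_1.$$

Let $\mathbf a\in\mathbb R^{4N}$ consist of the numbers $\langle z,iY\rangle$, where

$$Y\in e^{i\Theta_j}\{iQ,\ \partial_\beta Q,\ Q',\ iy_jQ\}(y_j),\qquad Q=Q_{\beta_j}.$$

By (12), there is a constant nilpotent matrix $\mathsf N$ such that

$$|\dot{\mathbf a}-\mathsf N\mathbf a|\le C(\delta_0+T^{-1})\|z\|_1+C\|f\|_1.$$

Now localize $\mathcal Q$ with a quadratic partition of unity in $x/t$. This costs $O(t^{-1})\|z\|_1^2$. Near the $j$th soliton, $L+B$ is, up to a small error, conjugate by $e^{i\Theta_j}$ to $(L_+,L_-)$. Away from the solitons its form is, up to a small error, $\int|z_x-\frac i2vz|^2+b|z|^2$. Section 4 then gives

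$$\mathcal Q\ge c\|z\|_1^2-C_0|\mathbf a|^2.$$

Since $\mathsf N$ is nilpotent, there is a Euclidean norm $|\cdot|_\omega\ge|\cdot|$ in which $\|\mathsf N\|\le\omega/4$. The functional $\mathcal F=\mathcal Q+2C_0|\mathbf a|_\omega^2$ is equivalent to $\|z\|_1^2$ and dominates $C_0|\mathbf a|_\omega^2$. For small $\delta_0$ and large $T$,

$$|\dot{\mathcal F}|\le2\omega\mathcal F+C\mathcal F^{1/2}\|f\|_1.$$

Gronwall's inequality finishes the proof. ∎

### 5.2 Proof of Theorem 1

Let $u=u_n$ be the solution with $u(n)=R(n)$, and put $h=u-R$. Assume on an interval $[t_0,n]$ that

$$\|h\|_3+\|\Gamma u\|_1\le e^{-\theta t}. \tag{15}$$

Lemma 3 with $\omega=\theta/2$, together with (13), gives $\|h\|_1\le Ce^{-2\theta t}$.

By (14), $z=\Gamma u$ solves

$$z_t=-iE''(u)z-iD'(u)-\dot{\mathcal G}u.$$

The last two terms contain at most two derivatives of $u$. Their coefficients are $O(1/t)$ and are supported away from the solitons. Their $H^1$ norm is therefore at most $Ct^{-1}(\|h\|_3+e^{-2\theta t})$. A second application of Lemma 3 gives $\|\Gamma u\|_1\le Ct^{-1}e^{-\theta t}$.

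Finally, (6), (13) and $h_t=\Gamma u-\Gamma R+\mathcal Gh$ give

$$\|h\|_3\le C\big(\|\Gamma u\|_1+\|h\|_2+e^{-2\theta t}\big).$$

Interpolating $\|h\|_2$ between $H^1$ and $H^3$, we get $\|h\|_3\le Ct^{-1}e^{-\theta t}$.

This improves (15) for $t\ge T_0$, where $T_0$ is independent of $n$. By Lemma 1, $u_n$ exists on $[T_0,n]$ and satisfies (15) there. By Lemma 3, the sequence $u_n$ is Cauchy in $H^1$, locally uniformly in time. Its limit is the required solution.

For uniqueness, apply Lemma 3 to the difference of two outgoing solutions, with $\omega$ below their decay rates, and let $t_1\to\infty$. ∎

### 5.3 Comparison with Hirota's solution

Let $R^0$ be the soliton sum for the cubic equation. Formula (8) provides, for any prescribed incoming or outgoing data, a solution $q$ with $q-R^0=O(e^{-2\theta|t|})$ at that end, after decreasing $\theta$. The estimate holds in every $H^m$, and also for derivatives with respect to the data.

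**Lemma 4.** *Let $k$ and $F-\rho^2$ be $O(\varepsilon)$ in every $C^m([0,\rho_*])$. Let $\mathbf d$ range over a compact set on which $\sup|q|^2<\rho_*$. For small $\varepsilon$, the outgoing solution $w$ of (5) exists for $t\ge0$, is bounded in $H^3$, and satisfies*

$$\|w-R-(q-R^0)\|_1\le C\varepsilon e^{-\theta t},\qquad\|w-q\|_1\le C\varepsilon.$$

*The same holds for incoming solutions on $t\le0$.*

*Proof.* The residual of $U=R+(q-R^0)$ in (5) vanishes when $E=E_0$. Differentiate it along the segment from $E_0$ to $E$. Each resulting term contains $q-R^0$ or a product of two different solitons. So the residual is $O(\varepsilon e^{-2\theta t})$ in $H^1$. Lemma 3, applied to $w-U$, proves the estimates for $t\ge T_0$.

On $[0,T_0]$, suppose $\|w\|_3\le C_*$. By (7), $\|w-q\|_1\le C(C_*)\varepsilon$. By interpolation, $\|w\|_2$ and $\|w_t\|_0$ are bounded independently of $C_*$ once $\varepsilon$ is small. For $z=w_t$ we then have

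$$|E'''(w)[z,z,z]|\le C\|z\|_{L^\infty}\|z\|_0^2+C(C_*)\varepsilon\le C(1+\|z\|_1).$$

By (6) and (7), $\|w_t\|_1$ and $\|w\|_3$ are bounded independently of $C_*$. Taking $C_*$ large closes the argument. ∎

## 6. Interaction of line solitons

Fix incoming data $\mathbf d$ with $N\ge2$. Let $\mathbf d^+$ be the outgoing data of the corresponding Hirota solution. Let $\mathcal K$ be any compact set of data with $\mathbf d^+$ in its interior. We measure inelasticity by the *defect*

$$\mathcal D(\gamma,\kappa)=\inf_{\mathbf d'\in\mathcal K}\|u^-_{\mathbf d}(0)-u^+_{\mathbf d'}(0)\|_1.$$

If the solitons emerged without radiation, with any amplitudes, velocities and shifts in $\mathcal K$, the defect would be zero.

For $N\ge3$ we need a generic condition. Put

$$\nu_l(p)=i(p-p_l)(p+\bar p_l),\qquad\lambda_{lm}=\operatorname{sgn}(v_l-v_m)\,\nu_l(p_m),$$

so that $\operatorname{Re}\lambda_{lm}=\beta_m|v_l-v_m|$. Consider the relations

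$$\pm\nu_l(p)=\sum_{m\ne l}\big(\alpha_m\lambda_{lm}+\alpha'_m\bar\lambda_{lm}\big),\qquad\alpha_m,\alpha'_m\in\{0,1,2,\dots\}. \tag{16}$$

For $n\ne j$, the point $p_*=\bar p_n+iv_j$ satisfies the relation $\operatorname{sgn}(v_n-v_j)\nu_j(p_*)=\bar\lambda_{jn}$. Call the data *nonresonant* if, for some pair $(n,j)$, this is the only relation (16) that $p_*$ satisfies.

**Theorem 2.** *For sufficiently small $|\gamma|+|\kappa|$, the solutions in the definition of $\mathcal D$ extend to $t=0$, and the following hold.*

*(i) There are a Hirota solution $q$ and data $\mathbf d'\in\mathcal K$, both with the given $\beta_j,v_j$, such that*

$$\sup_{t\le0}\|u^-_{\mathbf d}-\mathcal T_{\kappa/2}q\|_1+\sup_{t\ge0}\|u^+_{\mathbf d'}-\mathcal T_{\kappa/2}q\|_1\le C\big(|\gamma-\tfrac32\kappa|+\kappa^2\big).$$

*(ii) For nonresonant data,*

$$c\big(|\gamma-\tfrac32\kappa|+\kappa^2\big)\le\mathcal D(\gamma,\kappa)\le C\big(|\gamma-\tfrac32\kappa|+\kappa^2\big).$$

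*(iii) All data with $N=2$ are nonresonant. For $N\ge3$, almost all $(\beta_j,v_j)_j$ are nonresonant.*

*The constants $c,C>0$ and the smallness threshold depend on $\mathbf d$ and $\mathcal K$.*

### 6.1 The upper bound and the resonance condition

*Proof of (i).* The map $\mathcal T_a$ commutes with translations and phase rotations. It therefore sends a soliton to a soliton with the same $\beta,v$.

On a separated sum, the integrals in (9) add constant shifts of position and phase to each soliton, up to exponentially small errors. These shifts are $O(a)$ and depend only on the $\beta_j,v_j$. By Lemma 2, $\mathcal T_a$ thus identifies the $N$-solitons of (11) with those of (4), and it moves their data by $O(a)$.

Let $q$ be the Hirota solution with the incoming data of $w^-=\mathcal T_{-a}u^-_{\mathbf d}$. Let $w^+$ be the outgoing solution of (11) with the outgoing data of $q$. Lemma 4 gives existence up to $t=0$ and $\|w^\pm-q\|_1\le C\varepsilon$. Lemma 2 transfers these bounds to (4). This proves (i), and hence the upper bound in (ii). ∎

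*Proof of (iii).* At $p_*$, the real part of (16) gives

$$\beta_n|v_l+v_n-2v_j|=\sum_{m\ne l}(\alpha_m+\alpha_m')\beta_m|v_l-v_m|.$$

Suppose the $\beta_m,v_m$ are algebraically independent. Then this forces $l=j$ and $\alpha_n+\alpha_n'=1$, with all other integers zero. Also $\lambda_{jn}$ is not real. Such data are therefore nonresonant, and they have full measure.

Now let $N=2$ and $V=v_n-v_j$. We have

$$\nu_j(p_n)=-\beta_nV+i\big(\beta_n^2-\beta_j^2-\tfrac14V^2\big),\qquad\nu_n(p_*)=2\beta_nV-iV^2.$$

A second relation with $l=j$ requires $V^2=4(\beta_n^2-\beta_j^2)$. A relation with $l=n$ requires

$$2\beta_n=m_1\beta_j,\qquad V^2=m_2\big(\tfrac14V^2+\beta_n^2-\beta_j^2\big)$$

for integers $|m_2|\le m_1$.

Choose the labels so that $\beta_n\le\beta_j$. Then the only possibility is $\beta_j=2\beta_n$ and $V^2=\frac{12}5\beta_n^2$. In that case exchange $n$ and $j$. The first requirement then fails, and the second would need $m_2=2/3$. ∎

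### 6.2 The radiation integral

We test the perturbation against radiation modes of $q$, as in soliton perturbation theory [10].

Add to (8) one more exponential $e^\eta=c\,e^{px+ip^2t}$, and keep the terms of $g/f$ that are linear in $c,\bar c$. This gives a solution $Z_{p,c}$ of $Z_t=-iE_0''(q)Z$. No denominator $p+\bar p$ occurs at this order, so imaginary $p$ is allowed by continuity.

Let $e^\eta f_1$ be the part of the enlarged $f$ that is linear in $e^\eta$ and free of $e^{\bar\eta}$. The density variation associated with $Z_{p,c}$ is

$$2\operatorname{Re}\partial_x^2(e^\eta f_1/f).$$

Take a complex $\varphi\in C_c^\infty(\mathbb R)$ supported away from the points $v_j/2$, and put $Z_\varphi=\int Z_{i\xi,\varphi(\xi)}\,d\xi$. By Section 3.1, $Z_\varphi$ is a finite sum of free wave packets and their conjugates, multiplied by functions with bounded derivatives. It is therefore bounded in every $H^m$. By nonstationary phase, it decays faster than any power, with its derivatives, in narrow cones around the lines $x=v_jt$.

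**Lemma 5.** *For nonresonant data there are $\varphi_1,\varphi_2$ such that the matrix*

$$\Big(\int_{\mathbb R}\langle P_m'(q),Z_{\varphi_l}\rangle\,dt\Big)_{l,m=1,2}$$

*is invertible.*

*Proof.* Let $(c_1,c_2)\ne0$ be real. It suffices to find $\varphi$ for which the integral with $c_1P_1+c_2P_2$ is nonzero. Let $\mathcal V$ be the variational derivative of this functional with respect to the density, evaluated at $|q|^2$. Put

$$W=\mathcal V\,(\partial_x+p)^2(f_1/f),\qquad\mathcal M(p)=\iint e^{px+ip^2t}\,W\,dx\,dt.$$

We first give $\mathcal M$ a meaning as a meromorphic function, and then show that it has a pole.

*Step 1: meromorphic continuation.* In each cone, $W$ is a smooth function of $\zeta$. It is rational in $p$, with poles only at the points $-\bar p_m$. Adding $i\vartheta$ to all the $\eta_m$ multiplies $W$ by $e^{-i\vartheta}$.

Write points of the cone as $b\,\mathbf e+b'\mathbf e'$ with $b,b'\ge0$. Here $\mathbf e=\pm(v_l,1)$ and $\mathbf e'=\pm(v_{l'},1)$ are its edges. Then $|\zeta_l|$ decays exponentially in $b'$ and is independent of $b$. The reverse holds for $|\zeta_{l'}|$, and the other $|\zeta_m|$ decay in both variables.

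Taylor-expand $W$ to a high order $J$, first in these other variables and then in $\zeta_l$ and $\zeta_{l'}$. By the phase covariance, $W$ is a finite sum of terms of three types:

- exponentials in $(b,b')$;
- an exponential in one variable times a function of the other that decays at rate $cJ$;
- a remainder $O(e^{-cJ(b+b')})$.

The Laplace transform of $W$ in $(b,b')$ is therefore meromorphic on $\mathbb C^2$. Its poles are simple and lie on lines where one of the two Laplace variables is constant.

Define $\mathcal M(p)$ by evaluating these transforms at the exponents of $e^{px+ip^2t}$ and summing over the cones. Along $\pm(v_l,1)$, the exponents in the expansion of the integrand are

$$\pm\nu_l(p)-\sum_{m\ne l}(\alpha_m\lambda_{lm}+\alpha'_m\bar\lambda_{lm}).$$

So $\mathcal M$ is meromorphic, with poles only at the $-\bar p_m$ and at solutions of (16). None is imaginary, because $\nu_l(i\xi)=-i|p_l-i\xi|^2\ne0$.

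Insert a damping factor $e^{-\epsilon(b+b')}$ and let $\epsilon\downarrow0$. Dominated convergence gives

$$\int\langle c_1P_1'(q)+c_2P_2'(q),Z_\varphi\rangle\,dt=2\operatorname{Re}\int\varphi(\xi)\mathcal M(i\xi)\,d\xi.$$

If this vanished for all $\varphi$, then $\mathcal M$ would vanish identically. We show that $\mathcal M$ has a nonzero residue at $p_*$.

*Step 2: reduction to one soliton.* By nonresonance, only one term is singular at $p_*$. It is the term linear in $e^{\bar\eta_n}$, on the ray of the line $x=v_jt$ where $e^{\eta_n}$ is small. It describes the tail of soliton $n$ reflected by soliton $j$.

At $p=p_*$ this term is constant along the ray, so it is a function of $y=x-v_jt$. The two adjacent cones contribute its integrals over $y>0$ and $y<0$, each defined by analytic continuation in an exponential damping factor. We write $\int$ for their sum. No exponent at $y=\pm\infty$ is zero, so this integral is translation invariant and annihilates derivatives. Since $\nu_j'(p_*)\ne0$, the residue is a nonzero multiple of this integral.

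To find the term, set all other small variables $\zeta_m,\bar\zeta_m$ to zero. Each soliton $m$ with $e^{\eta_m}$ large then multiplies an exponential of parameter $p$ by $(p-p_m)^2/(p+\bar p_m)^2$. These factors are nonzero, because $p_*=p_m$ would be another relation (16).

After a Galilean change, a translation and scaling by $\beta_j$, soliton $j$ has parameter $1$. The two exponentials $e^{\bar\eta_n}$ and $e^\eta$ both have parameter

$$s=\frac{\beta_n+i(v_j-v_n)/2}{\beta_j}.$$

Note that $\sigma=s^2$ is not real. Put $S=\operatorname{sech}y$ and $T=\tanh y$. Let $\epsilon_1,\epsilon_2$ be the amplitudes of the two exponentials, rescaled by nonzero constants. Then (8) gives, modulo $\epsilon_1^2,\epsilon_2^2$ and terms affine in $y$,

$$\log f=\log\cosh y+(\epsilon_1+\epsilon_2)e^{sy}S+\epsilon_1\epsilon_2\,e^{2sy}\Big[\frac{\sigma^2+6\sigma+1}{4\sigma}-\frac{\sigma+1}sT-S^2\Big].$$

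Write $\partial_y^2\log f=S^2+(\epsilon_1+\epsilon_2)\rho_1+\epsilon_1\epsilon_2\rho_2$. For a density $\mathcal P$, let $\mathcal R[\mathcal P]$ be the integral of its $\epsilon_1\epsilon_2$ coefficient. The residue is a nonzero multiple of

$$c_1\mathcal R[r^3]+c_2\beta_j^2\,\mathcal R\big[\tfrac52rr_y^2-r^4\big]. \tag{17}$$

*Step 3: evaluation.* We have

$$\rho_1=e^{sy}S(\sigma+1-2S^2-2sT),\qquad\rho_1'=e^{sy}S\big[s(\sigma+3-6S^2)-T(3\sigma+1-6S^2)\big].$$

The integrals $I_m=\int e^{2sy}S^{2m}$ satisfy

$$I_1=\frac{2\pi s}{\sin\pi s},\qquad I_{m+1}=\frac{2(m^2-\sigma)}{m(2m+1)}I_m,\qquad\int e^{2sy}S^{2m}T=\frac smI_m.$$

Put $A_m=\int S^{2m}\rho_2$, $B_m=\int S^{2m}\rho_1^2$ and $B'=\int S^2(\rho_1')^2$. Integrating by parts twice in $A_m$, we find

$$\begin{aligned}
A_2&=(\sigma^2-2\sigma-7)I_2+\tfrac43(5\sigma-7)I_3+20I_4,\\
A_3&=(\sigma^2-6\sigma-11)I_3+\tfrac32(7\sigma-17)I_4+42I_5,\\
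B_1&=(-\sigma^2+4\sigma+1)I_2-\tfrac43(4\sigma+3)I_3+4I_4,\\
B_2&=\tfrac13(-\sigma^2+14\sigma+3)I_3-(6\sigma+4)I_4+4I_5,\\
B'&=(-2\sigma^3+5\sigma^2+12\sigma+1)I_2-(5\sigma^2+62\sigma+13)I_3+(54\sigma+48)I_4-36I_5.
\end{aligned}$$

With $I_*=(1-\sigma)^2I_2\ne0$, the recursion gives

$$\begin{aligned}
\mathcal R[r^3]&=3A_2+6B_1=I_*,\\
\mathcal R[r^4]&=4A_3+12B_2=\tfrac15(16-4\sigma)I_*,\\
\mathcal R[rr_y^2]&=-12A_2+16A_3-8B_1+12B_2+2B'=\tfrac15(14-6\sigma)I_*.
\end{aligned}$$

Hence (17) equals

$$I_*\Big[c_1+c_2\beta_j^2\,\frac{19-11\sigma}5\Big].$$

Since $\sigma$ is not real and $(c_1,c_2)$ is real and nonzero, this does not vanish. ∎

As a check, the same calculation gives $\mathcal R[r^2]=0$ and $\mathcal R[r_y^2]=\mathcal R[r^3]$. These values are required by scaling and by Lemma 2, respectively.

### 6.3 The lower bound

Keep $q$ and $w^-$ from Section 6.1. Let $w^+=\mathcal T_{-a}u^+_{\mathbf d'}$ for an arbitrary $\mathbf d'\in\mathcal K$. By Lemma 2, it suffices to prove $\|w^+(0)-w^-(0)\|_1\ge c\varepsilon$. We may assume that this distance is at most $\varepsilon$.

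*The data are close.* The map from outgoing data to the Hirota solution at time zero is injective, by uniqueness for the cubic equation. It is also an immersion. Indeed, a vanishing tangent vector would generate the zero solution of the linearized equation. But that solution is asymptotic to a nonzero combination of parameter derivatives of $R^0$, which does not tend to zero.

The inverse map is thus Lipschitz on compact sets. By Lemma 4, the outgoing data of $w^+$ and of $q$ differ by $O(\varepsilon)$.

*Pairing with radiation.* Let $h=w^\pm-q$ for $\pm t\ge0$. By Lemma 4, $h$ is the sum of two parts. One is $O(\varepsilon e^{-\theta|t|})$ in $H^1$. The other is a difference of soliton sums, has size $O(\varepsilon(1+|t|))$, and is exponentially localized in narrow cones around the lines $x=v_jt$. For $Z=Z_{\varphi_l}$ it follows that

$$\int(|h|+|h_x|)(|Z|+|Z_x|)\,dx\le\frac{C\varepsilon}{1+t^2},\qquad\int|h|^2|Z|\,dx\le\frac{C\varepsilon^2}{1+t^2}.$$

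The equations for $h$ and $Z$ give

$$\frac d{dt}\langle ih,Z\rangle=\langle P'(w^\pm),Z\rangle+\langle E_0'(w^\pm)-E_0'(q)-E_0''(q)h,Z\rangle=\langle P'(q),Z\rangle+O\Big(\frac{\varepsilon^2}{1+t^2}\Big).$$

Here we used the $H^3$ bounds and $P=O(\varepsilon)$. Also $\langle ih,Z\rangle\to0$ as $t\to\pm\infty$. Integrating over both half-lines and using (11),

$$\big\langle i(w^+-w^-),Z\big\rangle\big|_{t=0}=\frac12\int_{\mathbb R}\big\langle\delta P_1'(q)+a^2P_2'(q),Z\big\rangle\,dt+O(\varepsilon^2+|a|\varepsilon).$$

The matrix of Lemma 5 depends continuously on the shifts of $q$, so it stays uniformly invertible as $a\to0$. For one of the two test functions, the main term therefore has modulus at least $c(|\delta|+a^2)$. The error is $o(\varepsilon)$. This proves the lower bound and completes the proof of Theorem 2. ∎

### 6.4 Control by the HO interaction

Fix a weak three-body coefficient $\gamma\ne0$. Without the HO term the defect has order $|\gamma|$. The choice $\kappa=\frac23\gamma$, that is,

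$$2\chi_0+3G_0N_0=0,$$

lowers it to order $\gamma^2$. No small value of $\kappa$ gives a smaller order. The tuning is the same for all soliton parameters, traps and gain/loss rates.

The theorem also applies to any fixed $(\gamma,\kappa)\ne(0,0)$. If $u$ solves (4) with coefficients $(\lambda^2\gamma,\lambda^2\kappa)$, then $\lambda u(\lambda x,\lambda^2t)$ solves it with $(\gamma,\kappa)$. So fixed nonresonant data, rescaled to amplitudes and speeds of small order $\lambda$, have a rescaled defect of order $\lambda^2$ off the line $\gamma=\frac32\kappa$ and of order $\lambda^4$ on it.

## 7. Conclusion

Under the modulation (2), the modified GP equation has exact $N$-line-soliton solutions for every three-body coefficient and every attractive HO coefficient. For weak corrections, formula (10) describes their collisions with error $O(|\gamma-\frac32\kappa|+\kappa^2)$, and the inelasticity has exactly this order. In this regime, the elastic collisions reported in [1] are replaced by a precise statement: elasticity holds to first order exactly when $2\chi_0+3G_0N_0=0$, and fails at second order.

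The lower bound compares the incoming solution with outgoing data in a fixed, arbitrary compact set. For $N\ge3$ it excludes a null set of parameters. Crossing line solitons, transverse perturbations, and collisions with both large amplitudes and strong corrections are not treated here.
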